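\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newcommand{\eps}{\varepsilon}
\newcommand{\M}{\mathcal{M}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\Rep}{\mathrm{Rep}}
\newcommand{\Dall}{D_{\mathrm{all}}}
\newcommand{\Dlow}{D_{\mathrm{low}}}

\title{$k$-Center in Expiration Streams:\\ Tight Approximation Factors over a Known Metric}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In an expiration stream, every item announces on arrival when it will cease to be active. Blank et al.\ introduced this model and gave a $(6k+2)(1+\eps)$-approximation for metric $k$-center that stores $O((k^2/\eps)\log\Delta)$ words, where $\Delta$ is the aspect ratio. We determine the best approximation factor when the points come from a known metric with $N$ points.

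Our main result is a deterministic $(3+\eps)$-approximation whose space is nearly linear in $k$, polylogarithmic in $N$, and independent of the stream length. The factor $3$ is optimal for space polynomial in $k$ and $\log N$: every smaller factor requires $2^{\Omega(k)}$ bits on a metric with $2^{O(k)}$ points, even with randomization. For fixed $k$ we obtain the factor $2+\eps$ in space polylogarithmic in $N$, and this factor is optimal too. Both results beat the factor $4$, which is tight for sliding windows when the metric is accessible only through a distance oracle. With such an oracle alone, our data structure gives a $(6+\eps)$-approximation under arbitrary expirations in $O((k/\eps)\log^2 (2k)\log\Delta)$ words.
\end{abstract}

\section{Introduction}

Data in a stream is often relevant for a limited time. The sliding-window model~\cite{DGIM} gives all items the same lifetime. The \emph{expiration model} of Blank et al.~\cite{Blank} lets each item have its own, so that the order of departures may be unrelated to the order of arrivals. For the diameter of a point set, they matched the sliding-window guarantees. For $k$-center, their approximation factor grows linearly with $k$ and their space grows quadratically. We improve both bounds and identify the right approximation factor.

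Formally, a metric space $(\M,d)$ is fixed in advance, and its nonzero distances lie in $[1,\Delta]$. An item $x$ consists of a point of $\M$, an insertion time $S(x)>0$, and an expiration time $E(x)>S(x)$, possibly infinite. Items arrive in order of insertion time. We write $x$ also for the point, and different items may have the same point. A query at time $t$ concerns the set $X_t$ of \emph{active} items, those that have been inserted and satisfy $E(x)>t$. The $k$-center objective is
\[
\OPT_k=\min_{C\subseteq\M,\ |C|\le k}\ \max_{x\in X_t} d(x,C).
\]
An \emph{$\alpha$-approximation} reports at most $k$ centers, together with a radius of at most $\alpha\cdot\OPT_k$ within which they cover $X_t$. As in~\cite{Blank}, a word of memory holds a point, a time, or a counter that is polynomially bounded in the stream length.

We distinguish two ways of accessing the metric. With \emph{oracle access}, the algorithm can evaluate distances only between stream points that it currently holds. With \emph{explicit access}, $\M$ has a finite number $N$ of points, and the algorithm can enumerate them and evaluate any distance. Examples are the shortest-path metric of a fixed network and a finite grid under any norm. Throughout, $0<\eps\le1$, $\Delta\ge2$, $N\ge4$, and $\log$ has base $2$.

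\subsection{Results}

\paragraph{Space Nearly Linear in $k$.}
We prove our main theorem in Section~\ref{sec:main}.

\begin{theorem}\label{thm:three}
With explicit access, a deterministic algorithm can maintain a $(3+\eps)$-approximation for $k$-center in an expiration stream, simultaneously for all $k\le K$, in $O((K/\eps)\log^2(2K)\log^2N\log\Delta)$ words.
\end{theorem}

Its queries solve a small static instance by exhaustive search. A greedy query gives the factor $4+\eps$ instead, in time polynomial in $N$ and the space bound. The same data structure works under oracle access, with no dependence on $N$. It then improves both the factor and the space of~\cite{Blank} under the same assumptions.

\begin{theorem}\label{thm:six}
With oracle access, a deterministic algorithm can maintain a $(6+\eps)$-approximation for $k$-center in an expiration stream, simultaneously for all $k\le K$, in $O((K/\eps)\log^2(2K)\log\Delta)$ words. The worst-case update time obeys the same bound.
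\end{theorem}

Any finite factor requires $\Omega(k)$ bits already for sliding windows~\cite[Appendix~C]{EMMZ}, so the dependence on $K$ in both theorems is optimal up to logarithmic factors.

\paragraph{Optimality of the Factor 3.}
Below the factor $3$, the dependence on $k$ becomes exponential. The following is proved in Section~\ref{sec:lower}.

\begin{theorem}\label{thm:lower}
For every $k\ge2$ there is a metric with $N=2^{O(k)}$ and $\Delta=3$ such that every randomized algorithm that estimates $\OPT_k$ within a factor $\alpha<3$, with probability at least $2/3$ on expiration streams of length $2^{O(k)}$, uses $\Omega(2^{k/2}/k^2)$ bits. For algorithms that report only centers and no value, the same statement holds with the bound $2^{\Omega(\sqrt k)}$.
\end{theorem}

The theorem places no restriction on how the algorithm accesses the metric or uses its memory. Thus $3$ is the exact threshold for space polynomial in $k$ and in the logarithms of $N$, $\Delta$ and the stream length.

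\paragraph{Fixed $k$.}
When $k$ is a constant, the threshold drops to $2$, as we show in Section~\ref{sec:two}.

\begin{theorem}\label{thm:two}
With explicit access, a deterministic algorithm can maintain a $(2+\eps)$-approximation for $k$-center in an expiration stream in $(k\log N)^{O(k!)}\cdot\eps^{-1}\log\Delta$ words.
\end{theorem}

A factor below $2$ requires $\Omega(N)$ bits, even if $k=1$ and nothing expires (Observation~\ref{obs:two}). Table~\ref{tab} compares our algorithms with earlier ones.

We do not determine the optimal logarithmic factors in Theorems~\ref{thm:three} and~\ref{thm:six}, and the dependence on $k$ in Theorem~\ref{thm:two} is far above the lower bound. We also do not settle the best factor that is achievable in nearly linear space under oracle access.

\begin{table}[t]
\centering
\begin{tabular}{|llll|}
\hline
model and access & factor & words, divided by $\eps^{-1}\log\Delta$ & reference\\
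\hline\hline
\textbf{sliding window:} &&&\\
\quad oracle & $6+\eps$ & $O(k)$ & \cite{CSS}\\
\quad oracle & $4+\eps$ & $O(k^2)$ & \cite{GHM}\\
\hline
\textbf{general expiration:} &&&\\
\quad oracle & $(6k+2)(1+\eps)$ & $O(k^2)$ & \cite{Blank}\\
\quad oracle & $6+\eps$ & $O(k\log^2(2k))$ & Theorem~\ref{thm:six}\\
\quad explicit & $3+\eps$ & $O(k\log^2(2k)\log^2N)$ & Theorem~\ref{thm:three}\\
\quad explicit & $2+\eps$ & $(k\log N)^{O(k!)}$ & Theorem~\ref{thm:two}\\
\hline
\end{tabular}
\caption{Algorithms for metric $k$-center whose space is independent of the stream length.}
\label{tab}
\end{table}

\subsection{Related Work and Models}

\paragraph{Sliding Windows.}
Cohen-Addad, Schwiegelshohn and Sohler~\cite{CSS} gave a $(6+\eps)$-approximation. We use their idea of keeping the longest-living item of each cluster as its representative. Giliberti, Hajiaghayi and Monemizadeh~\cite{GHM} improved the factor to $4+\eps$. They also showed that, for $k\ge2$ and window length $w$, the factor $4$ requires $\Omega(\sqrt{kw})$ stored points, and they gave a $(2+\eps)$-approximation whose space grows as $\sqrt w$. Their lower bound assumes oracle access and centers chosen among the active points. Theorems~\ref{thm:three} and~\ref{thm:two} avoid it by using explicit access, and to our knowledge they are new even for sliding windows.

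\paragraph{Known Lifetimes.}
Moretti, Pellizzoni, Pietracaprina and Pucci~\cite{MPPP} study arbitrary expirations with an emphasis on update time. Their $(2+\eps)$-approximation stores all active points. Their $(6+\eps)$-approximation uses space nearly linear in $k$ on a restricted class of update sequences. Theorem~\ref{thm:six} needs no such restriction.

\paragraph{Tools from Other Areas.}
Lemma~\ref{lem:rule} is a small-space version of the online set cover algorithm of Alon, Awerbuch, Azar, Buchbinder and Naor~\cite{AAABN}, and its proof adapts their potential argument. Section~\ref{sec:two} uses a variant of the halving algorithm from online learning~\cite{Lit}. It merges time intervals in the spirit of smooth histograms~\cite{BO} and of the pruning step in~\cite{GHM}. Our lower bound embeds the chained index problem of Cormode, Dark and Konrad~\cite{CDK}. Lemma~\ref{lem:chain} is a form of the known hardness of that problem~\cite{CDK,FNSZ,Sun}, and we include a proof of the form that we need.

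\section{Technical Overview}\label{sec:overview}

\paragraph{Guessing the Radius.}
Fix a guess $\gamma\ge0$. A \emph{ball} always means a set $B(c)=\{x\in\M: d(x,c)\le\gamma\}$ with $c\in\M$, and $\theta(X)$ is the least number of balls that cover $X$. A \emph{$\beta$-decider} answers a query either with at most $k$ centers that cover $X_t$ within $\beta\gamma$, or by rejecting. It may reject only if $\theta(X_t)>k$.

We run one decider for $\gamma=0$ and one for each $\gamma=(1+\eps/\beta)^i$ with $0\le i\le\lceil\log_{1+\eps/\beta}\Delta\rceil$, and report the answer of the smallest guess that does not reject. Some guess lies in $[\OPT_k,(1+\eps/\beta)\OPT_k]$, and it cannot reject. For constant $\beta$, we therefore get a $(\beta+\eps)$-approximation from $O(\eps^{-1}\log\Delta)$ deciders.

\paragraph{Avoiding Accumulated Error.}
The factor $\Theta(k)$ in~\cite{Blank} arises because an item that stands in for discarded items may itself be discarded, up to $k$ times in succession. We assign items to clusters with fixed centers and never merge two clusters, so the error is the diameter of a single cluster. The work lies in bounding the number of clusters. We do this by a recursion that doubles the size of a lower-bound certificate. One copy of the structure finds a certificate, and a second copy processes the items that are far from this certificate and do not outlive it. The two certificates then add up. Items that expire later than the first certificate are clustered online, until they form a large certificate themselves.

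\paragraph{Using the Known Metric.}
Greedy clustering produces clusters of diameter $4\gamma$. With explicit access, online set cover produces clusters of diameter $2\gamma$, at the price of $O(\log^2N)$ times as many. The extra clusters cost only space. Covering their representatives by $k$ balls covers all active items within $3\gamma$.

\paragraph{Below the Factor 3.}
To reach $2\gamma$, we seek one active item in each optimal cluster such that these items also cover everything we have forgotten. K\H{o}nig's theorem provides them, but the right choice depends on future insertions. For fixed $k$ we can afford to follow all choices. For large $k$, we build a metric in which covering one hidden point determines the center of one cluster, which determines the center of the next, and so on. The query time selects one of exponentially many such chains, and the algorithm cannot be prepared for all of them.

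\section{Approximating $k$-Center in Nearly Linear Space}\label{sec:main}

\subsection{Preliminaries on Online Covers}

A set of items is \emph{$\lambda$-sparse} if every ball contains at most $\lambda$ of them. If such a set has more than $\lambda k$ items, then $k$ balls cannot cover it.

An \emph{online cover} of radius $\rho\ge\gamma$ reads items and maintains a list of points, called \emph{anchors}. If an item is farther than $\rho$ from all anchors, it is stored as the next \emph{trigger}, and a new anchor within distance $\rho$ of it is appended. Every item is then assigned to one anchor within distance $\rho$. Each anchor keeps an item of latest expiration time among those assigned to it. We write $\Rep(G)$ for the set of these representatives in a cover $G$.

Call $y$ a \emph{proxy} for $x$ if $E(y)\ge E(x)$ and $d(x,y)\le2\rho$. Every item read by $G$ has a proxy in $\Rep(G)$.

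A rule for choosing anchors is a \emph{$(\rho,\lambda)$-rule} if the set of triggers is always $\lambda$-sparse. Taking each trigger as its own anchor is a $(2\gamma,1)$-rule and needs only oracle access. Explicit access lets us halve the radius.

\begin{lemma}\label{lem:rule}
With explicit access there is a deterministic $(\gamma,\lambda)$-rule with $\lambda=O(\log^2N)$. Each anchor is computed from the stored triggers and anchors in $N^{O(1)}$ time and $O(1)$ additional words.
\end{lemma}

\begin{proof}
Let $L=\lceil\log N\rceil+2$ and $\eta=1/(2L)$. Denote the triggers by $y_1,y_2,\dots$ and the anchors by $a_1,a_2,\dots$. The triggers are distinct points, so there are at most $N$. For $c,x\in\M$ define
\[
w_i(c)=\frac{(1+\eta)^{|\{j\le i:\ y_j\in B(c)\}|}}{N},\qquad
p_i(x)=\frac12\,w_{i-1}\bigl(B(x)\cap B(y_i)\bigr),
\]
where the weight of a set is the sum of its weights. Let $U_i=\M\setminus\bigcup_{j\le i}B(a_j)$ and
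\[
\Phi_i=\sum_{x\in U_i}\ \prod_{j\le i}(1+p_j(x)).
\]
The rule chooses $a_i\in B(y_i)$ that minimizes $\Phi_i$ up to a factor $1+1/N$.

We show by induction on $i$ that $\Phi_i\le N(1+1/N)^i$ and that $p_j(x)\le1$ for all $j\le i$ and $x\in\M$. This is clear for $i=0$. Assume it for $i$, so that $\Phi_i\le eN\le2^L$. Since $p\le\log(1+p)$ on $[0,1]$, every $x\in U_i$ satisfies $\sum_{j\le i}p_j(x)\le L$. Hence
\begin{equation}\label{eq:weight}
w_i(B(x))=w_0(B(x))+2\eta\sum_{j\le i}p_j(x)\le2\qquad\text{for all }x\in U_i .
\end{equation}
In particular this holds for $x=y_{i+1}$, and so $p_{i+1}\le1$ everywhere. Suppose we drew $a_{i+1}$ from $B(y_{i+1})$ with probability proportional to $w_i$. It would lie in $B(x)$ with probability at least $p_{i+1}(x)$. In expectation, the term of each $x\in U_i$ would be multiplied by at most $(1-p_{i+1}(x))(1+p_{i+1}(x))\le1$. Thus some choice gives $\Phi_{i+1}\le\Phi_i$, which completes the induction.

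Suppose that $B(c)$ contains $h\ge1$ triggers, the last being $y_{i+1}$. Then $c\in B(y_{i+1})$, and~\eqref{eq:weight} gives $(1+\eta)^{h-1}=Nw_i(c)\le2N$. Therefore $(h-1)\eta\le L$, and we can take $\lambda=2L^2+1$.

For a candidate anchor, $\Phi_i$ can be evaluated by four nested loops, using $O(N^4)$ additions and multiplications of nonnegative numbers. Floating-point numbers of $O(\log N)$ bits give relative error at most $1/(4N)$, which is enough for the rule. A word has at least $\log N$ bits, since it can hold a point.
\end{proof}

\subsection{Detailed Algorithm Description}

Fix a $(\rho,\lambda)$-rule. For every $s=\lambda2^j$ we define a data structure $D(s)$. It provides a time $\tau$, initially $0$, and two sets $W$ and $R$ of items that it has received, initially empty.

\paragraph{Invariants.} After every insertion the following hold.
\begin{enumerate}[(1)]
\item The time $\tau$ has never decreased. If $\tau>0$, then $W$ is a $\lambda$-sparse set of $s$ items and $\tau=\min_{x\in W}E(x)$.
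\item Every received item $x$ with $E(x)>\tau$ has a proxy in $R$.
\end{enumerate}

\paragraph{Base Case.}
The structure $D(\lambda)$ keeps the $\lambda$ items of latest expiration time, or all items if it has received fewer. They form both $W$ and $R$. Once there are $\lambda$ of them, $\tau$ is their earliest expiration time.

\paragraph{Initialization and Phases.}
The structure $D(2s)$ contains two copies $\Dall$ and $\Dlow$ of $D(s)$, an online cover $G$, and a set $P$ that is initially empty. It works in phases, the first of which starts before any item arrives. To \emph{start a phase}, it resets $G$ and $\Dlow$ to their empty states and records a snapshot
\[
(\hat\tau,\hat W,\hat R)\gets\bigl(\tau(\Dall),\,W(\Dall),\,R(\Dall)\bigr).
\]
The snapshot stays unchanged during the phase. Starting a phase does not reset $\Dall$. The set $R$ is defined as
\[
R=P\cup\Rep(G)\cup\hat W\cup R(\Dlow).
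\]

\paragraph{Item Insertion.}
To \emph{offer} a set $Z$ means the following: if $\min_{z\in Z}E(z)>\tau$, then set $\tau$ to this minimum and set $W\gets Z$. A new item $x$ is first inserted into $\Dall$. Then exactly one of three cases applies.
\begin{enumerate}[(a)]
\item If $E(x)>\hat\tau$, pass $x$ to $G$. If $G$ now has $2s$ triggers, offer the set of triggers, replace $P$ by $\hat R\cup\Rep(G)$, and start a new phase.
\item If $E(x)\le\hat\tau$ and $d(x,\hat W)\le2\gamma$, do nothing more.
\item If $E(x)\le\hat\tau$ and $d(x,\hat W)>2\gamma$, insert $x$ into $\Dlow$. If now $\tau(\Dlow)>0$, offer $\hat W\cup W(\Dlow)$.
\end{enumerate}
Nothing is done when an item expires.

\paragraph{Query Algorithm.}
The decider maintains $D(\lambda2^j)$ for $j=\lceil\log(K+1)\rceil$. Given $t$ and $k\le K$, it rejects if $t<\tau$. Otherwise it forms $R_t=\{x\in R:E(x)>t\}$ and proceeds in one of two ways. The \emph{exhaustive query} searches $\M^k$ for $k$ balls that cover $R_t$, returns their centers, and rejects if there are none. The \emph{greedy query} finds a maximal subset of $R_t$ with pairwise distances above $2\gamma$, returns it if it has at most $k$ items, and rejects otherwise.

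\subsection{Storage Size}

\begin{lemma}\label{lem:size}
The structure $D(\lambda2^j)$ occupies $O(\lambda2^j(j+1)^2)$ words.
\end{lemma}

\begin{proof}
Let $r_j$ be the maximum size of $R$ in $D(s)$, where $s=\lambda2^j$. In $D(2s)$, the four sets that make up $R$ have sizes at most $r_j+2s$, $2s$, $s$ and $r_j$. Thus $r_0\le\lambda$ and $r_{j+1}\le2r_j+5\lambda2^j$, which gives $r_j\le\lambda2^j(1+5j/2)$. Apart from its two substructures, $D(2s)$ stores $O(r_j+s)$ words. The total storage $f_j$ therefore satisfies $f_0=O(\lambda)$ and $f_{j+1}\le2f_j+O(\lambda2^j(j+1))$, and the bound follows.
\end{proof}

\subsection{Correctness}

\begin{lemma}\label{lem:inv}
Every $D(s)$ satisfies Invariants~(1) and~(2).
\end{lemma}

\begin{proof}
In $D(\lambda)$, any $\lambda$ items are $\lambda$-sparse, and all items with $E(x)>\tau$ are stored. Assume the claim for $D(s)$ and consider $D(2s)$.

For Invariant~(1), it suffices that every offered set is $\lambda$-sparse and has $2s$ items. In case~(a) this holds by the choice of rule. In case~(c) we have $\hat\tau\ge E(x)>0$, so $\hat W$ and $W(\Dlow)$ are both $\lambda$-sparse sets of $s$ items. Every item that $\Dlow$ has received since its reset is farther than $2\gamma$ from $\hat W$. Hence the two sets are disjoint and no ball meets both.

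For Invariant~(2), let $x$ be a received item with $E(x)>\tau$. Suppose first that $x$ arrived before the current phase. Let $\hat\tau'$, $\hat R'$ and $G'$ belong to the phase immediately before the current one. That phase ended by offering items that all expire after $\hat\tau'$, so $E(x)>\tau>\hat\tau'$. If $x$ arrived during that phase, it was passed to $G'$ and has a proxy in $\Rep(G')$. If it arrived earlier, it has a proxy in $\hat R'$, by Invariant~(2) for $\Dall$ at the time of that snapshot. Both sets are contained in $P$.

Now suppose that $x$ arrived in the current phase. In case~(a) it has a proxy in $\Rep(G)$. In case~(b) it has a proxy in $\hat W$, because $2\gamma\le2\rho$ and every item of $\hat W$ expires at time $\hat\tau\ge E(x)$ or later. In case~(c) it has a proxy in $R(\Dlow)$, provided that $\tau\ge\tau(\Dlow)$. This inequality is trivial if $\tau(\Dlow)=0$. Otherwise, $\hat W\cup W(\Dlow)$ was offered after the last insertion into $\Dlow$. All items of $\Dlow$ expire by time $\hat\tau$, so the earliest expiration time in that offer was $\tau(\Dlow)$, and the inequality follows.
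\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:three} and~\ref{thm:six}]
If $t<\tau$, then $W$ is a $\lambda$-sparse set of more than $\lambda K$ active items, and rejecting is correct. Let $t\ge\tau$. Since $R_t\subseteq X_t$, both queries reject only if $\theta(X_t)>k$. By Invariant~(2), every active item has a proxy in $R$, and this proxy lies in $R_t$. Hence the exhaustive query covers $X_t$ within $\gamma+2\rho$, and the greedy query covers it within $2\gamma+2\rho$.

The rule of Lemma~\ref{lem:rule} thus gives a $3$-decider with the exhaustive query, and a $4$-decider with the greedy query. The $(2\gamma,1)$-rule with the greedy query gives a $6$-decider under oracle access. The space bounds follow from Lemma~\ref{lem:size} and the reduction in Section~\ref{sec:overview}. For the $(2\gamma,1)$-rule, an insertion into $D(2s)$ makes at most two recursive calls and takes $O(r_j+s)$ further time. So the update time obeys the same recurrence as the storage.
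\end{proof}

\section{Hardness of Approximation Below the Factor 3}\label{sec:lower}

\subsection{The Metric and the Streams}

Let $m\ge1$ and $\Sigma=\{0,1\}^m$. We read bit strings as binary numbers. We write $z_i$ for the $i$th bit of $z$, and $z^i$ for its prefix of length $i$.

\paragraph{The Metric.}
We define a graph whose vertices are data points, hubs and leaves. For each \emph{level} $i\in\{1,\dots,m\}$ there is one data point for every choice of a \emph{label} in $\{0,1\}^i$, a \emph{tag} in $\Sigma$, and an \emph{index} in $\Sigma$. On level $m+1$ there is one data point for every label in $\Sigma$ and tag in $\Sigma$.

For all $i\le m$ and $z,u,v\in\Sigma$ there are hubs $A(i,z,u,v)$ and $F(i,z,u)$. Every hub is adjacent to a private leaf. The remaining edges are given by three rules.
\begin{itemize}
\item[(A1)] $A(i,z,u,v)$ is adjacent to the level-$i$ points with label $z^i$, tag $u$, and index different from $v$.
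\item[(A2)] $A(i,z,u,v)$ is adjacent to the level-$(i+1)$ points with tag $v$ whose label $w$ satisfies the following. If $i<m$, then $w>z^{i+1}$ and $w_{i+1}=z_{i+1}$. If $i=m$, then $w>z$.
\item[(F)] $F(i,z,u)$ is adjacent to the level-$i$ points with tag $u$ whose label $w$ satisfies $w>z^i$ and $w_i\ne z_i$.
\end{itemize}
The distance between two vertices is the minimum of $3$ and their graph distance. This is a metric on $O(m8^m)$ points.

\paragraph{The Streams.}
A stream is specified by sets $Z_1,\dots,Z_{m+1}\subseteq\Sigma$ and strings $\sigma_1,\dots,\sigma_{m+1}\in\Sigma$. Put $\sigma_0=0^m$ and $z=\sigma_{m+1}$. The $2m$ \emph{selected} hubs are
\[
A_i=A(i,z,\sigma_{i-1},\sigma_i)\quad\text{and}\quad F_i=F(i,z,\sigma_{i-1}),\qquad i=1,\dots,m.
\]
At time $i\le m$, we insert all level-$i$ points with tag $\sigma_{i-1}$ and index in $Z_i$. At time $m+1$, we insert all level-$(m+1)$ points with tag $\sigma_m$ and label in $Z_{m+1}$. At time $m+2$, we insert the leaves of the selected hubs, which never expire. The stream has $O(4^m)$ items.

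A point with label $w$ expires at time $m+3+\bar w$, where $\bar w$ is obtained by appending ones to $w$ up to length $m$. The query comes at time $m+2+z$. An inserted point whose label $w$ has length $\ell$ is then active exactly if $w\ge z^\ell$.

Call the stream \emph{negative} if $\sigma_i\notin Z_i$ for all $i\in\{1,\dots,m+1\}$, and \emph{positive} if $\sigma_i\in Z_i$ for all these $i$.

\begin{lemma}\label{lem:gap}
At the query time the following hold.
\begin{enumerate}[(i)]
\item Radius $1$ can be achieved with $2m$ centers in a negative stream, and with $3m+1$ centers in a positive stream.
\item A radius below $3$ requires at least $2m$ centers in every stream, and at least $2m+1$ centers in a positive stream.
\end{enumerate}
\end{lemma}

\begin{proof}
A \emph{star} consists of a selected hub and its neighbors. For $i\le m$, let $h_i$ be the level-$i$ point with label $z^i$, tag $\sigma_{i-1}$ and index $\sigma_i$. Let $h_{m+1}$ be the level-$(m+1)$ point with label $z$ and tag $\sigma_m$.

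Let $i\le m$. A level-$i$ point can lie in a star only if it has tag $\sigma_{i-1}$ and a label $w\ge z^i$. Consider such a point.
\begin{itemize}
\item If $w=z^i$, it lies only in the star of $A_i$, except that $h_i$ lies in no star.
\item If $w>z^i$ and $w_i=z_i$, then $i\ge2$, and it lies only in the star of $A_{i-1}$.
\item If $w>z^i$ and $w_i\ne z_i$, it lies only in the star of $F_i$.
\end{itemize}
A level-$(m+1)$ point lies in a star exactly if it has tag $\sigma_m$ and a label above $z$, and that star belongs to $A_m$. So the stars are pairwise disjoint, and they contain all active points other than $h_1,\dots,h_{m+1}$. The point $h_i$ is active exactly if $\sigma_i\in Z_i$. Taking the selected hubs and the active $h_i$ as centers proves~(i).

The points within distance $2$ of an inserted leaf are exactly the points of its star. A solution of radius below $3$ therefore has a center in each of the $2m$ stars. Suppose that the stream is positive and that there are no further centers. For each $i\le m+1$, let $c_i$ be a center within distance $2$ of $h_i$. Since $c_i$ lies in a star and $h_i$ does not, $c_i$ is neither $h_i$ nor a hub adjacent to it. So the two have a common neighbor $H$, which is a hub that is not selected. The leaf of $H$ lies in no star, and hence $c_i$ is a data point.

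We claim that $h_i$ and $c_i$ are joined to $H$ by the same rule. There are two other possibilities.
\begin{itemize}
\item $H=A(i,y,u,v)$ is joined to $h_i$ by (A1) and to $c_i$ by (A2). Then $v\ne\sigma_i$. So $c_i$ is a level-$(i+1)$ point whose tag is not $\sigma_i$, and it lies in no star.
\item $H=A(i-1,y,u,v)$ is joined to $h_i$ by (A2) and to $c_i$ by (A1). If $i\le m$, then $z^i>y^i$ and $z_i=y_i$. If $i=m+1$, then $z>y$. In both cases $y^{i-1}<z^{i-1}$. So $c_i$, which has level $i-1$ and label $y^{i-1}$, lies in no star.
\end{itemize}
Both are impossible, which proves the claim. It follows that $c_i$ has level $i$ and, if $i\le m$, that its label ends in $z_i$. Thus $c_1,\dots,c_{m+1}$ are distinct and all lie in the stars of $A_1,\dots,A_m$. These stars contain only $m$ centers, a contradiction.
\end{proof}

\subsection{The Space Bound}

Consider a stream that begins with $p$ blocks. Block $i$ is associated with a function $Y_i\colon\Sigma\to\Lambda_i$, where $|\Lambda_i|\le q$, and with a position $\sigma_i\in\Sigma$. Its items are determined by $Y_i$ and the \emph{earlier} positions $\sigma_1,\dots,\sigma_{i-1}$. In the \emph{free} distribution, all functions and positions are uniform and independent. For fixed values $v_i\in\Lambda_i$, the \emph{planted} distribution is the free one conditioned on $Y_i(\sigma_i)=v_i$ for all $i$.

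\begin{lemma}\label{lem:chain}
Let a deterministic algorithm with $s$ bits of memory read the blocks. The joint laws of $(\sigma_1,\dots,\sigma_p)$ and its final memory under the free and the planted distribution have total variation distance at most $p\sqrt{qs/2^m}$.
\end{lemma}

\begin{proof}
In the $i$th hybrid distribution, the first $i$ blocks are free and the others are planted. We compare hybrids $i-1$ and $i$. Fix $\sigma_1,\dots,\sigma_{i-1}$ and the memory before block $i$, whose joint law is the same in both. The memory $\Pi$ after block $i$ is now a function of $Y_i$, and $\sigma_i$ is uniform in both hybrids.

For uniform $Y_i$ and $a\in\Sigma$, let $I_a$ be the mutual information between $\Pi$ and $Y_i(a)$. The values $Y_i(a)$ are independent, so $\sum_aI_a\le s$. The quantity $I_a$ is the average, over $v\in\Lambda_i$, of the Kullback--Leibler divergence of the law of $\Pi$ given $Y_i(a)=v$ from the law of $\Pi$. The divergence for $v=v_i$ is therefore at most $qI_a$. By Pinsker's inequality and concavity, the two laws of $(\sigma_i,\Pi)$ have distance at most $2^{-m}\sum_a\sqrt{qI_a}\le\sqrt{qs/2^m}$.

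From here on, both hybrids apply the same random process to $(\sigma_1,\dots,\sigma_i,\Pi)$, which cannot increase the distance. Summing over $i$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
We apply Lemma~\ref{lem:chain} to each outcome of the algorithm's random bits and then average. In our streams the leaves and the query time depend only on the positions, so the bound of the lemma carries over to the output. We can also increase $k$ by one without affecting the argument: add a point at distance $3$ from all others, and insert it with infinite expiration time.

For the first statement, let $k=2m$, and let $Y_i$ be the indicator function of $Z_i$. Planting zeros gives negative streams, and planting ones gives positive streams. By Lemma~\ref{lem:gap}, these have $\OPT_k\le1$ and $\OPT_k=3$, so the algorithm distinguishes them with advantage at least $1/3$. Comparing both with the free distribution gives $1/3\le2(m+1)\sqrt{2s/2^m}$. Hence $s\ge2^m/(72(m+1)^2)$.

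For the second statement, take $r=3(m+1)$ copies of the metric at mutual distance $3$, and let $k=2mr+m+1$. Each copy has its own sets and positions on levels $1,\dots,m$. These form $rm$ blocks, ordered by level. All copies share the last position $z$, and thus the query time. One final block is given by a function $Y\colon\Sigma\to\{1,\dots,r\}$, and copy $j$ uses $Z_{m+1}=Y^{-1}(j)$.

Choose a copy $J$ uniformly at random. Plant ones in its $m$ blocks, zeros in the blocks of the other copies, and $Y(z)=J$. Then copy $J$ is positive and all others are negative, so $\OPT_k\le1$ by Lemma~\ref{lem:gap}(i). By part~(ii), a solution of radius below $3$ has at least $2m$ centers in every copy. The copies in which it has more thus form a list of length at most $m+1$, and this list contains $J$. Under the free distribution the output is independent of $J$, so it yields such a list with probability at most $(m+1)/r=1/3$. Therefore $1/3\le(rm+1)\sqrt{rs/2^m}$, and $s=\Omega(2^m/m^5)=2^{\Omega(\sqrt k)}$.
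\end{proof}

\section{$(2+\eps)$-Approximation for Fixed $k$}\label{sec:two}

Fix $\gamma$. A \emph{$k$-solver} reads items and, given $t$, either fails or returns a set $C$ that covers $X_t$ within $2\gamma$. Here $X_t$ refers to the items that this solver has received. If $\theta(X_t)\le k$, it must return a set with $|C|\le\theta(X_t)$. Rejecting when it fails or when $|C|>k$ turns it into a $2$-decider.

A $0$-solver stores the latest expiration time, returns $\emptyset$ if $X_t$ is empty, and fails otherwise. We construct a $k$-solver from solvers with smaller parameters.

\subsection{Preliminaries on Learners}

Define $\delta_0=1/2$, $q_0=1$, and for $j\ge1$
\[
\delta_j=\frac1{3q_{j-1}^{\,j}},\qquad q_j=\Bigl\lfloor\frac{j\ln N}{\delta_j}\Bigr\rfloor+1 .
\]
A tuple in $\M^j$ \emph{covers} a point if one of its $j$ balls contains it. A \emph{$j$-learner} reads items and stores some of them. Let $V\subseteq\M^j$ be the set of tuples that cover all of its stored items. If $V$ is empty, the learner is \emph{exhausted} and ignores further input. Otherwise, a point is \emph{typical} if at least a $1-\delta_j$ fraction of $V$ covers it, and the learner stores an arriving item exactly if it is not typical.

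Each stored item multiplies $|V|$ by less than $1-\delta_j$, so at most $q_j$ items are ever stored. The stored set $Q$ of an exhausted $j$-learner satisfies $\theta(Q)\ge j+1$. A $0$-learner is exhausted by its first item. The set $V$ itself is never stored, since all the counts we need can be obtained by enumerating $\M^j$ in $O(j+1)$ words.

Call a set $T$ \emph{safe} for a learner that is not exhausted if every typical point of $\M$ is within $2\gamma$ of $T$. A \emph{ball partition} of a set of items is a partition in which each class is contained in a ball.

\begin{lemma}\label{lem:konig}
Let $j\ge1$, and consider a $j$-learner that is not exhausted. Let $Q$ be a set of at most $q_{j-1}$ typical items with $\theta(Q)\ge j$. For every ball partition of $Q$, there is a safe set $T\subseteq Q$ of $j$ items that lie in distinct classes.
\end{lemma}

\begin{proof}
At least a $1-q_{j-1}\delta_j\ge2/3$ fraction of the tuples in $V$ cover all of $Q$. Fix such a tuple, and assign each item of $Q$ to one of the tuple's balls that contains it. Form a bipartite multigraph with the $j$ balls on one side and the classes of the partition on the other. Each item of $Q$ is an edge between its ball and its class. A vertex cover yields a cover of $Q$ by equally many balls, so it has size at least $j$. By K\H{o}nig's theorem there is a matching of size $j$. Its edges form a set $T\subseteq Q$ of $j$ items in distinct classes, and $T$ meets every ball of the tuple.

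There are at most $q_{j-1}^{\,j}$ possible sets $T$. One of them therefore arises for at least a $2/(3q_{j-1}^{\,j})=2\delta_j$ fraction of $V$. Every typical point is covered by one of these tuples. It then shares a ball with an item of $T$, so $T$ is safe.
\end{proof}

\subsection{Detailed Algorithm Description}

Let $e$ be the latest expiration time received so far, initially $0$. The $k$-solver keeps a list of consecutive time intervals, the last of which ends at $e$. The \emph{birth} of an interval $[\ell,r)$ is the insertion of the first item with $E(x)>\ell$. The interval owns a $j$-learner for each $j=0,\dots,k$, and these learners read all items with $E(x)>\ell$.

The interval also owns a collection of \emph{branches}, all created at the same moment. A branch consists of a set $T$ of items with $1\le|T|\le k$ and a $(k-|T|)$-solver. This solver receives exactly those items that arrive after the creation of the branch and are farther than $2\gamma$ from $T$.

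\paragraph{Invariants.}
\begin{enumerate}[(1)]
\item For every branch $T$ of an interval $[\ell,r)$, all items with $E(x)>\ell$ that had arrived when the branch was created are within $2\gamma$ of $T$.
\item For every interval $[\ell,r)$ there is a set $Q$ of received items, all with $E(x)\ge r$, such that for every ball partition of $Q$ some branch $T\subseteq Q$ has its items in distinct classes.
\item If $t$ lies before the first interval, then $\theta(X_t)>k$.
\end{enumerate}

\paragraph{Item Insertion.}
Let $x$ be the new item. If $E(x)>e$, append the interval $[e,E(x))$ with empty learners and the single branch $T=\{x\}$, and set $e\gets E(x)$. Pass $x$ to the learners and branches as specified above. Then apply the following rules until neither applies.
\begin{description}
\item[Drop.] If the $k$-learner of an interval $J$ other than the first is exhausted, delete all intervals before $J$.
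\item[Merge.] Let $J_1,J_2,J_3$ be consecutive intervals, let $J_0$ be $J_1$ or an earlier interval, and let $1\le j\le k$. Suppose that the $j$-learner of $J_0$ is not exhausted and has stored no item at or after the birth of $J_1$. Suppose also that the $(j-1)$-learner of $J_3$ is exhausted, with stored set $Q$. Then replace $J_1$ and $J_2$ by their union, which keeps the learners of $J_1$. Discard their branches, and create a branch for every $j$-element set $T\subseteq Q$ that is safe for the $j$-learner of $J_0$.
\end{description}
To test the condition on births, we record the position in the stream of each birth and of each stored item.

\paragraph{Query Algorithm.}
If $t\ge e$, return $\emptyset$. If $t$ lies before the first interval, fail. Otherwise, query the solvers of all branches of the interval containing $t$. A branch $T$ whose solver returns $C'$ yields the candidate $T\cup C'$. Return a smallest candidate, and fail if there is none.

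\subsection{Storage Size}

\begin{lemma}\label{lem:intervals}
Let $b_0=0$ and $b_j=(q_j+1)(b_{j-1}+3)$. After any insertion, if the $j$-learner of an interval $J_0$ is not exhausted, then there are at most $b_j$ intervals from $J_0$ onward. In particular, the list has at most $b_k+1$ intervals.
\end{lemma}

\begin{proof}
We identify an interval with its left endpoint, and use induction on $j$. The case $j=0$ is vacuous, since a $0$-learner is exhausted at birth.

Let $j\ge1$, and consider the insertions from the birth of $J_0$ until now. In at most $q_j$ of them the $j$-learner of $J_0$ stores an item, and each of these gives birth to at most one interval. The other insertions form at most $q_j+1$ maximal runs.

Fix a run, and consider the moment when its last insertion is complete. The intervals that were born in the run and exist at this moment form a suffix $J_1,J_2,\dots$ of the list. The interval $J_0$ exists as well, and its $j$-learner is not exhausted. If $J_3$ exists, then its $(j-1)$-learner is not exhausted, because Merge does not apply. By induction, the suffix has at most $2+b_{j-1}$ intervals. Intervals never reappear, so the current number is at most $q_j+(q_j+1)(2+b_{j-1})\le b_j$.

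Since Drop does not apply, the $k$-learner of the second interval, if there is one, is not exhausted. This gives the last claim.
\end{proof}

\begin{lemma}\label{lem:solversize}
The $k$-solver occupies $(k\log N)^{O(k!)}$ words.
\end{lemma}

\begin{proof}
Let $\Gamma=4k\log N$. For $1\le j\le k$ we have $q_j\le\Gamma q_{j-1}^{\,j}$, and hence $\log_\Gamma q_j\le j!\sum_{i=1}^j1/i!\le2\cdot j!$. Since $\sum_{i=1}^j i!\le2\cdot j!$, it follows that $b_j\le\Gamma^{O(j!)}$.

Consider a $j$-solver with $1\le j\le k$. Even during an insertion, it has at most $b_j+2$ intervals. Each of them has $\Gamma^{O(j!)}$ words in its learners and at most $\Gamma^{2\cdot j!}$ branches. Its size is thus at most $\Gamma^{O(j!)}$ times the largest size of a solver with a smaller parameter. Multiplying these factors over $j\le k$ gives $\Gamma^{O(k!)}$.
\end{proof}

\subsection{Correctness}

\begin{lemma}
Invariants~(1)--(3) of the $k$-solver hold after every insertion.
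\end{lemma}

\begin{proof}
When an interval $[\ell,E(x))$ is appended, $x$ is the only item that expires after $\ell$. Invariants~(1) and~(2) then hold with $Q=\{x\}$.

When Drop is applied to $J=[\ell,r)$, the items stored by its $k$-learner expire after $\ell$ and cannot be covered by $k$ balls. This gives Invariant~(3), which later insertions preserve.

Consider a Merge that creates $[\ell,r)$. Every item received so far with $E(x)>\ell$ arrived at or after the birth of $J_1$. It was read by the $j$-learner of $J_0$ and not stored, and that learner has not changed since. So the item is typical, and Invariant~(1) follows from safety. The items of $Q$ were read by a learner of $J_3$, so they expire after $r$. In particular they are typical too. Moreover, $|Q|\le q_{j-1}$ and $\theta(Q)\ge j$. Invariant~(2) now follows from Lemma~\ref{lem:konig}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
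We show by induction on $k$ that the structure is a $k$-solver. If $t\ge e$, then $X_t$ is empty. If $t$ lies before the first interval, Invariant~(3) allows failure. So let $t$ lie in an interval $[\ell,r)$.

Every candidate $T\cup C'$ covers $X_t$ within $2\gamma$. Indeed, Invariant~(1) handles the active items that had arrived when the branch was created. Each later item is either within $2\gamma$ of $T$ or was passed to the solver of the branch.

Suppose that $\theta(X_t)\le k$. Fix a cover of $X_t$ by $\theta(X_t)$ balls, and assign every active item to one of them that contains it. The set $Q$ of Invariant~(2) is active, so there is a branch $T$ whose items are assigned to $|T|$ different balls. An item farther than $2\gamma$ from $T$ lies in none of these balls. The active items of the branch's solver are therefore covered by the other $\theta(X_t)-|T|\le k-|T|$ balls. By induction, that solver returns at most $\theta(X_t)-|T|$ centers, and the candidate has size at most $\theta(X_t)$.

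The theorem follows from Lemma~\ref{lem:solversize} and the reduction in Section~\ref{sec:overview}.
\end{proof}

A routine reduction shows that the factor $2$ cannot be improved.

\begin{observation}\label{obs:two}
There are metrics with $N$ points on which any randomized approximation of $1$-center with a factor below $2$ and success probability $2/3$ requires $\Omega(N)$ bits, even without expirations.
\end{observation}

\begin{proof}
Take a graph with vertices $u_i$, $v_{i,a}$ and $c_{i,a}$, for $1\le i\le N/5$ and $a\in\{0,1\}$. Join $c_{i,a}$ to $u_i$, to $v_{i,a}$, and to all $v_{i',a'}$ with $i'\ne i$, and use the shortest-path metric. Alice holds a bit string $y$ and inserts every $v_{i,y_i}$. Bob holds an index $i$ and inserts $u_i$. The center $c_{i,y_i}$ has radius $1$, and every other center has radius at least $2$. So Bob learns $y_i$, which requires $\Omega(N)$ bits of one-way communication~\cite{KN}.
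\end{proof}

\end{document}
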